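# Optimal Quantum Energy Teleportation in One-Dimensional Critical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum energy teleportation lets a receiver draw energy from a local vacuum by using the outcome of a distant measurement. We determine how much can be drawn. For a massless field in one dimension, and for every strongly additive chiral conformal field theory of central charge $c$, the supremum of the output across a gap $L$ with input at most $E$ is $(1/E+12\pi L/c)^{-1}$. The known distance bound is therefore sharp, and the efficiency can be arbitrarily close to one. We prove the same law asymptotically for the critical Ising chain, where the best output across $n$ sites is $J/(6\pi n)$ to leading order.

## 1. Introduction

No local operation can take energy out of a ground state. The situation changes when two experimenters cooperate. Alice measures the zero-point fluctuations near her and tells Bob the result. Because her fluctuations are correlated with his, Bob can then choose an operation that lowers the energy of the system. Alice pays an average energy $E_A$, Bob gains an average energy $E_B$, and only classical information passes between them. This is Hotta's quantum energy teleportation (QET) [1].

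The protocols of [1] show that $E_B$ can be positive, but their yield is small. For a massless field and fixed devices, it falls as $L^{-6}$ with the gap $L$. For the critical Ising chain with single-spin operations, it falls as $n^{-9/2}$ with the distance $n$.

How much better can one do? Hotta, Matsumoto and Yusa raised this question in [2]. They improved the field exponent to $L^{-4}$, and they deduced from Flanagan's inequality [3] that every vacuum protocol obeys $E_B\le 1/(12\pi L)$. Larger probes [4] and optimized detector shapes [5] have since been studied, and the protocol of [5] scales as the quantum interest conjecture allows. Recent papers treat particular lattice and continuum protocols [6] and prove exponential decay in gapped systems [7]. Dilating any field protocol together with its devices gives some multiple of $1/L$. To our knowledge, the best multiple and the energy Alice must pay for it have not been determined.

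We determine both. The optimal relation between input and output is

$$\frac1{E_B}=\frac1{E_A}+\frac{12\pi L}{c},\tag{1}$$

where $c$ is the central charge, equal to 1 for the field of [1]. No protocol does better than (1). Every point of this curve is approached by one measurement with finitely many outcomes, followed by one conditional unitary. For the critical Ising chain with coupling $J$, we prove that the optimum is asymptotically

$$\frac1{E_B}=\frac1{E_A}+\frac{6\pi n}{J}.\tag{2}$$

The upper bound in (1) is a form of the quantum interest inequality [8], and it follows from the method of [2, 3, 9]. The new results are its attainability by local operations and one-way classical communication, and both directions of (2).

Section 2 explains the idea informally. Section 3 states the field theorem and proves the upper bound. Section 4 constructs the protocols, and Section 5 treats the Ising chain. Section 6 contains a summary and comments.

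## 2. The Idea behind the Optimal Protocol

This section is only a guide to the proofs.

Let the gap be $[0,L]$, and suppose that Alice measures only to the left of $-R$. There is a conformally squeezed state that coincides with the vacuum on $[-R,L]$ and has energy close to $-c/[12\pi(L+R)]$ just to the right of $L$. Bob would like to create this state. The unitary that creates it, however, acts jointly on Alice's and Bob's regions.

In a massless theory, the vacuum holds unlimited entanglement between the two regions at long wavelengths. Alice can spend this entanglement on ordinary state teleportation [10] and send Bob the degrees of freedom he lacks. Bob then applies the joint unitary by himself.

Alice's measurement may inject a great deal of energy. She recovers it by stretching the measured region, which redshifts the excitations there. The stretching has to be switched on within $[-R,0]$, and this costs $c/(12\pi R)$. Hence

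$$E_A\simeq\frac{c}{12\pi R},\qquad E_B\simeq\frac{c}{12\pi(L+R)}.$$

Eliminating $R$ gives (1).

The main difficulty is that teleportation is only approximate, and a small error in a state can carry a large energy. Lemma 2 below removes this difficulty.

## 3. The Limit on Teleported Energy

We set $\hbar$ and the propagation velocity to one. As in [1, 2], the field is a left-mover, so regions are intervals of the coordinate $x^+$, which we write as $x$. Any communication delay is counted as part of the gap $L$. In a slow medium, such as a quantum Hall edge, the delay is negligible.

We describe the theory by a diffeomorphism covariant conformal net. Each interval $I$ of the circle $\mathbb R\cup\{\infty\}$ has a von Neumann algebra $\mathcal A(I)$ on a separable Hilbert space with vacuum $\Omega$. Algebras of disjoint intervals commute. We write $I\Subset I'$ when $\bar I$ is a compact subset of $I'$. The following standard facts are used.

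**(a)** Each $\mathcal A(I)$ is a type III$_1$ factor, generated by the algebras of the intervals compactly contained in $I$. Translations and dilations fix $\Omega$. The modular conjugation $\mathcal J$ of $(\mathcal A(0,\infty),\Omega)$ satisfies $\mathcal J\mathcal A(I)\mathcal J=\mathcal A(-I)$ [11].

**(b)** If $I\Subset I'$, there is a type I factor between $\mathcal A(I)$ and $\mathcal A(I')$ [12].

**(c)** Orientation-preserving diffeomorphisms $\rho$ of the circle are implemented by unitaries $V(\rho)$, with $V(\rho)\mathcal A(I)V(\rho)^*=\mathcal A(\rho I)$. The action on $\mathcal A(I)$ depends only on $\rho|_I$. If $\rho$ is the identity outside $I$, then $V(\rho)\in\mathcal A(I)$.

**(d)** The flow of a smooth vector field $f\partial_x$ on the circle is generated by the smeared energy density $T(f)$, which has zero vacuum mean. The Hamiltonian is $P=T(1)\ge0$. The operators $T(f)$ have a common core that contains $\Omega$ and is invariant under all $V(\rho)$. On this core,

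$$V(\rho)T(x)V(\rho)^*=\rho'(x)^2\,T(\rho(x))+\frac c{12\pi}\frac{\psi''}{\psi},\qquad \psi=(\rho')^{-1/2}.\tag{3}$$

The last term is the Schwarzian term, and it vanishes wherever $\rho$ is a Möbius map. For (c) and (d), see [9, 13].

The net is *strongly additive* if, whenever a point is removed from an interval, the algebras of the two pieces generate the algebra of the whole. This holds for the massless field of [1], which is the $U(1)$ current [14]. It also holds for the Virasoro nets with $c\le1$ and for all completely rational nets [15].

A protocol has three steps, each with a countable set of outcomes or Kraus operators.

- **I.** Alice measures with operators $M_\alpha\in\mathcal A(I_A)$, where $I_A\Subset(-\infty,0)$ and $\sum_\alpha M_\alpha^*M_\alpha=1$.
- **II.** She sends $\alpha$ to Bob.
- **III.** Bob applies an operation with Kraus operators $K_{\alpha\beta}\in\mathcal A(I_B)$, where $I_B\Subset(L,\infty)$ and $\sum_\beta K_{\alpha\beta}^*K_{\alpha\beta}=1$.

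The input, assumed finite, and the output are

$$E_A=\sum_\alpha\|P^{1/2}M_\alpha\Omega\|^2,\qquad E_B=E_A-\sum_{\alpha,\beta}\|P^{1/2}K_{\alpha\beta}M_\alpha\Omega\|^2 .$$

**Theorem 1.** *For a strongly additive conformal net with central charge $c>0$, and for $0<E\le\infty$,*

$$\sup\{E_B: E_A\le E\}=\Big(\frac1E+\frac{12\pi L}{c}\Big)^{-1}.$$

*The supremum is unchanged if Alice has finitely many outcomes and Bob uses only unitaries. The upper bound holds without strong additivity.*

Call a smooth function $\psi>0$ a *profile* if $\psi-1$ has compact support and $\int(\psi^{-2}-1)\,dx=0$. A profile defines a compactly supported diffeomorphism with $\rho'=\psi^{-2}$. Integrating (3) against $\psi^2$ gives

$$H_\psi:=V(\rho)^*PV(\rho)=T(\psi^2)+\frac c{12\pi}\int\psi'^2dx\ \ge0.\tag{4}$$

A positive smooth function on a bounded interval can be continued past either end to a profile, at arbitrarily small extra cost in $\int\psi'^2$. To do this, level it off within a short distance and return it slowly to 1. Then cancel the integral of $\psi^{-2}-1$ with a bump of large width $w$ and height $O(1/w)$.

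We now prove the upper bound. We may assume that the final energy is finite. Fix $s>0$ and take a profile equal to $s$ near $\bar I_A$ and to 1 near $\bar I_B$. By interpolating almost linearly across the gap, we can make $\int\psi'^2$ arbitrarily close to $(1-s)^2/L$.

Write $\tau_t=\operatorname{Ad}e^{itP}$. Let $Z(a,b)$ be the isometry with components $\tau_b(K_{\alpha\beta})\tau_a(M_\alpha)$, and put $\phi_a=Z(a,0)\Omega$ and $\phi=\phi_0$. Since both energies are finite,

$$\langle\phi,\phi_a\rangle=1+iaE_A+o(a),\qquad \langle\phi,e^{itP}\phi\rangle=1+it(E_A-E_B)+o(t).$$

In particular, $\|\phi_a-\phi\|^2=o(a)$ and $\|e^{-itP}\phi-\phi\|^2=o(t)$. Now $Z(a+t,t)\Omega=e^{itP}\phi_a$, and

$$\langle\phi,e^{itP}\phi_a\rangle=\langle\phi,e^{itP}\phi\rangle+\langle\phi,\phi_a\rangle-1+\langle e^{-itP}\phi-\phi,\ \phi_a-\phi\rangle .$$

Taking $a=(s^2-1)t$ gives $\langle\phi,Z(s^2t,t)\Omega\rangle=1+it(s^2E_A-E_B)+o(t)$.

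For small $t$, facts (c) and (d) give $e^{itH_\psi}Z(0,0)=Z(s^2t,t)e^{itH_\psi}$. Since $\Omega$ is in the domain of $H_\psi$,

$$\langle\phi,e^{itH_\psi}\phi\rangle=1+imt+o(t),\qquad m=s^2E_A-E_B+\frac c{12\pi}\int\psi'^2dx .$$

The left side is the characteristic function of a distribution on $[0,\infty)$. Its $k$th power at $t/k$ is another such function and tends to $e^{imt}$, so $m\ge0$. Therefore

$$E_B\le s^2E_A+\frac{c\,(1-s)^2}{12\pi L}.$$

Minimizing over $s$ gives the upper bound in Theorem 1.

## 4. Construction of Optimal Protocols

We first prove two lemmas. The first is a form of the known unlimited entanglement of the vacuum [16]. Its proof follows the argument for type III$_1$ factors in [17].

**Lemma 1.** *Let $d\in\mathbb N$ and $\epsilon,r>0$. There are intervals $I_-\Subset(-\infty,-r)$ and $I_+\Subset(r,\infty)$, and unital copies $\mathcal F_\pm\subset\mathcal A(I_\pm)$ of the $d\times d$ matrices, with the following property. The projection $Q\in\mathcal F_-\vee\mathcal F_+$ onto some maximally entangled state satisfies $\|(1-Q)\Omega\|\le\epsilon$.*

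*Proof.* Choose a unital matrix algebra $\mathcal E\subset\mathcal A(1,2)$ with matrix units $e_{ij}$, and factor $\mathcal A(0,\infty)=\mathcal E\otimes\mathcal E^c$. Let $\sigma$ be the product of the normalized trace on $\mathcal E$ and the vacuum state on $\mathcal E^c$. Let $\Phi$ be its vector in the natural cone of $\Omega$. The algebra $\mathcal E$ lies in the centralizer of $\sigma$, so $\mathcal Je_{ij}\mathcal J\Phi=e_{ji}\Phi$. Hence $\Phi$ is fixed by the maximally entangled projection $d^{-1}\sum e_{ij}\mathcal Je_{ij}\mathcal J$.

By the Connes–Størmer theorem [18], any two normal states of a type III$_1$ factor with separable predual are approximately unitarily equivalent in norm. The squared distance between two vectors in the natural cone is at most the norm distance of their states [19]. Thus some unitary $u\in\mathcal A(0,\infty)$ satisfies $\|u\mathcal Ju\mathcal J\Phi-\Omega\|<\epsilon$.

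By (a) and Kaplansky's density theorem, we may take $u\in\mathcal A(1/k,k)$ for some $k\ge2$. Put $\mathcal F_+=u\mathcal Eu^*$ and $\mathcal F_-=\mathcal J\mathcal F_+\mathcal J$. A dilation moves both algebras beyond $\pm r$ and fixes $\Omega$. ∎

The second lemma turns an approximation in norm into an approximation in energy. Fix a smooth function $g\ge0$ supported in $[0,1]$, with $\int g=1$.

**Lemma 2.** *Let $H$ be self-adjoint and let $X$ be a self-adjoint contraction. Suppose that unit vectors $\xi,\xi'\in D(H)$ satisfy*

$$\|H\xi\|,\ \|H\xi'\|\le C,\qquad \|X\xi-\xi'\|,\ \|X\xi'-\xi\|\le\epsilon .$$

*Put $X_\epsilon=\int g(t)e^{i\epsilon tH}Xe^{-i\epsilon tH}dt$ and $U=\exp(i\pi X_\epsilon/2)$. Then $[H,U]$ is bounded, and*

$$\|U\xi-i\xi'\|=O(\epsilon),\qquad \|HU\xi\|=O(1),\qquad \langle U\xi,HU\xi\rangle=\langle\xi',H\xi'\rangle+O(\epsilon).$$

*The constants depend only on $C$ and $g$.*

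*Proof.* Put $\zeta_\pm=\xi\pm\xi'$. For $0\le t\le1$,

$$\|(X\mp1)e^{-i\epsilon tH}\zeta_\pm\|\le(2+4C)\epsilon.\tag{5}$$

Therefore $w_\pm=(X_\epsilon\mp1)\zeta_\pm$ has norm $O(\epsilon)$. Integrating by parts and using $\int g'=0$, we obtain, for either sign,

$$[H,X_\epsilon]=\frac i\epsilon\int g'(t)\,e^{i\epsilon tH}(X\mp1)e^{-i\epsilon tH}dt .$$

This operator has norm $O(1/\epsilon)$, so $\|[H,e^{irX_\epsilon}]\|=O(1/\epsilon)$ for $0\le r\le\pi/2$. On the vectors $\zeta_\pm$, however, (5) gives $\|[H,X_\epsilon]\zeta_\pm\|=O(1)$. Hence $\|Hw_\pm\|=O(1)$.

Duhamel's formula reads

$$U\zeta_\pm\mp i\zeta_\pm=i\int_0^{\pi/2}e^{\pm i(\pi/2-r)}e^{irX_\epsilon}w_\pm\,dr .$$

The right side has norm $O(\epsilon)$. After applying $H$, it has norm $O(1)+O(1/\epsilon)O(\epsilon)=O(1)$. Averaging over the two signs proves the first two estimates. The third follows from

$$|\langle a,Ha\rangle-\langle b,Hb\rangle|\le\|a-b\|\,(\|Ha\|+\|Hb\|).\qquad∎$$

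Now fix $R>0$, $\eta>0$ and $0<\kappa<1/(L+R)$. We construct a protocol with

$$E_A\le\frac c{12\pi R}+2\eta,\qquad E_B\ge\frac{c\kappa}{12\pi}-5\eta.\tag{6}$$

This proves Theorem 1. For finite $E$, take $R$ slightly larger than $c/(12\pi E)$, let $\eta\to0$, and let $\kappa\to1/(L+R)$. The case $E=\infty$ follows by monotonicity.

**The target state.** Take a small $\delta>0$. Let $\psi_0$ be smooth and concave on $[L,L+\delta]$, equal to 1 near $L$, and linear with slope $-\kappa$ near $L+\delta$. Let $\rho_0$ be the identity on $[-R,L]$, with $\rho_0'=\psi_0^{-2}$ on $[L,L+\delta]$. Near $L+\delta$ it is a Möbius map, and we continue it as that map up to $\infty$. Then

$$\rho_0(\infty)=\rho_0(L+\delta)-\frac1{\kappa\,\psi_0(L+\delta)}\ \longrightarrow\ L-\frac1\kappa<-R\qquad(\delta\to0).$$

For small $\delta$, the arc $[-R,\infty]$ is thus mapped onto a proper arc of the circle. We can therefore extend $\rho_0$ to a diffeomorphism that is the identity near $[-R,L]$. By (c) and strong additivity,

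$$W:=V(\rho_0)^*\in\mathcal A(-\infty,-R)\vee\mathcal A(L,\infty).$$

Choose a Schwartz function $\varphi$ that vanishes on $(-\infty,0]$, equals 1 near $[L,L+\delta]$, and is positive on $[L,\infty)$. Let it decay so slowly that $\frac c{12\pi}\int_L^\infty\varphi'^2\le\eta$. Put $H=T(\varphi^2)$. The group $e^{itH}$ commutes with $\mathcal A(-\infty,0)$. Since $\psi_0''\le0$ and $0<\psi_0\le1$, equation (3) gives

$$\langle W\Omega,HW\Omega\rangle=\frac c{12\pi}\int_L^{L+\delta}\frac{\psi_0''}{\psi_0}\,dx\le-\frac{c\kappa}{12\pi}.$$

To use Lemma 2, we need a self-adjoint operator in place of $W$. Take an interval $I_0\Subset(-\infty,-R)$ on which $\rho_0$ is the identity. Since $\mathcal A(I_0)$ is a type III factor, it contains $2\times2$ matrix units with $e_{11}+e_{22}=1$ and $\|e_{22}\Omega\|$ as small as we wish. They commute with $W$ and $H$. Thus

$$X=e_{21}W+e_{12}W^*$$

is a self-adjoint unitary. The vector $\Psi=X\Omega$ lies in $D(H)$, and for small enough $\|e_{22}\Omega\|$,

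$$\langle\Psi,H\Psi\rangle=\langle e_{11}W\Omega,HW\Omega\rangle+\langle e_{22}W^*\Omega,HW^*\Omega\rangle\le-\frac{c\kappa}{12\pi}+\eta.\tag{7}$$

The operators $H$ and $X$ are fixed from now on.

**Alice's measurement.** Let $\epsilon>0$. By (a) and (b), $\mathcal A(-\infty,-R)$ is generated by an increasing sequence of type I factors localized in compact subintervals. Each of these is generated by an increasing sequence of unital matrix algebras. Applying Kaplansky's theorem twice, we find a self-adjoint contraction

$$Y=\sum_{i,j=1}^d a_{ij}b_{ij},\qquad \|(Y-X)\Omega\|,\ \|(Y-X)\Psi\|\le\epsilon/5 .$$

Here the $a_{ij}$ are matrix units of a unital matrix algebra $\mathcal F\subset\mathcal A(I_1)$, with $I_1\Subset(-\infty,-R)$. The $b_{ij}$ belong to $\mathcal A(I_2)$, with $I_2\Subset(L,\infty)$.

Take $\mathcal F_\pm$ and $Q$ from Lemma 1, located beyond $I_1$ and $I_2$, with $\|(1-Q)\Omega\|\le\epsilon/5$. Since $Q$ commutes with $Y$, we also have $\|(1-Q)\Psi\|\le2\epsilon/5$.

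Let $\Pi_\alpha$, for $\alpha=1,\dots,d^2$, be the Bell projections in $\mathcal F\vee\mathcal F_-$. The teleportation identity [10] gives $*$-isomorphisms $\pi_\alpha:\mathcal F\to\mathcal F_+$ such that

$$\Pi_\alpha\,a\,Q=\pi_\alpha(a)\,\Pi_\alpha Q\qquad(a\in\mathcal F).$$

The operators $X_\alpha=\sum\pi_\alpha(a_{ij})b_{ij}$ are self-adjoint contractions localized in Bob's region. They satisfy $X_\alpha\Pi_\alpha Q=\Pi_\alpha YQ$. Hence, for $\chi=\Omega$ and for $\chi=\Psi$,

$$\Big(\sum_\alpha\|X_\alpha\Pi_\alpha\chi-\Pi_\alpha X\chi\|^2\Big)^{1/2}\le2\|(1-Q)\chi\|+\|(Y-X)\chi\|\le\epsilon.\tag{8}$$

**Bob's feedback.** Apply Lemma 2 on the direct sum over $\alpha$. The operators are $\bigoplus H$ and $\bigoplus X_\alpha$, and the vectors are $\xi=(\Pi_\alpha\Omega)$ and $\xi'=(\Pi_\alpha\Psi)$. The norm hypothesis is (8). Each $\Pi_\alpha$ commutes with $H$, so we may take $C=\max(\|H\Omega\|,\|H\Psi\|)$. This constant does not depend on $\epsilon$ or $d$.

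The flow of $\varphi^2\partial_x$ moves points to the right and fixes $\infty$. The resulting unitaries $U_\alpha$ are therefore localized in a compact subinterval of $(L,\infty)$. So are the bounded operators $D_\alpha=U_\alpha^*[H,U_\alpha]$. Using (7) and $\langle\Omega,H\Omega\rangle=0$, we obtain for small $\epsilon$

$$\sum_\alpha\langle\Omega,\Pi_\alpha D_\alpha\Omega\rangle=\sum_\alpha\langle U_\alpha\Pi_\alpha\Omega,HU_\alpha\Pi_\alpha\Omega\rangle\le-\frac{c\kappa}{12\pi}+2\eta .$$

The projective measurement may cost infinite energy, so we smooth it. Put

$$F_\alpha=(1-\nu)\int g(t)\,\tau_{-\nu t}(\Pi_\alpha)\,dt+\frac\nu{d^2},\qquad M_\alpha=F_\alpha^{1/2}.$$

These operators define a measurement localized in $(-\infty,-R)$. Each $F_\alpha$ is invertible and norm differentiable under translations, so $[P,M_\alpha]$ is bounded. The input $E'$ of this measurement is therefore finite. As $\nu\to0$, $F_\alpha\to\Pi_\alpha$ strongly. We fix $\nu$ so that

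$$\sum_\alpha\langle\Omega,F_\alpha D_\alpha\Omega\rangle\le-\frac{c\kappa}{12\pi}+3\eta.\tag{9}$$

**Redshifting the leftover excitations.** Choose $s\in(0,1)$ with $s^2E'\le\eta$. Take a profile $\psi$ with the following properties.

- It equals 1 near $[0,L]$.
- It falls almost linearly to $s$ as $x$ goes from 0 to $-R$, and it stays at $s$ until beyond the localization region of the $M_\alpha$.
- It equals $\varphi$ from $L$ until beyond the localization region of the $U_\alpha$.

Continue it on each side as in Section 3, cancelling the integral of $\psi^{-2}-1$ separately on each side. We can arrange that

$$\frac c{12\pi}\int_{-\infty}^0\psi'^2\le\frac c{12\pi R}+\eta,\qquad \frac c{12\pi}\int_L^\infty\psi'^2\le2\eta .$$

The associated unitary factorizes as $V_AV_B$, with $V_A$ and $V_B$ localized in compact subintervals of $(-\infty,0)$ and $(L,\infty)$. The final protocol uses the measurement operators $V_AM_\alpha$ and the feedback unitaries $V_BU_\alpha$.

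By (c) and (d),

$$[V_A^*PV_A,M_\alpha]=[H_\psi,M_\alpha]=s^2[P,M_\alpha],\qquad [H_\psi,U_\alpha]=[H,U_\alpha].$$

These commutators are bounded, so the vectors after each step lie in $D(P)$. Equation (4) now gives

$$E_A=s^2E'+\frac c{12\pi}\int_{-\infty}^0\psi'^2,$$

$$E_A-E_B=\sum_\alpha\langle\Omega,F_\alpha D_\alpha\Omega\rangle+s^2E'+\frac c{12\pi}\int_{-\infty}^\infty\psi'^2 .$$

Together with (9), this proves (6) and completes the proof of Theorem 1. ∎

## 5. Optimal QET with the Critical Ising Chain

Consider the chain studied in [1]:

$$H_{\rm I}=J\sum_jh_j,\qquad h_{2m}=-\sigma^z_m,\qquad h_{2m+1}=-\sigma^x_m\sigma^x_{m+1}.$$

The Jordan–Wigner transformation gives $h_j=i\gamma_j\gamma_{j+1}$, with Majorana operators $\gamma_j$. The ground state is the limit of the ground states of finite open chains. It is quasi-free [20], with

$$\langle\gamma_j\gamma_l\rangle=\frac1\pi\int_0^\pi e^{ik(l-j)}dk,\qquad \langle h_j\rangle=-\frac2\pi.\tag{10}$$

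Alice acts on a finite block of sites $m\le0$, and Bob acts on a finite block of sites $m\ge n$. They follow steps I–III, and

$$E_A=\sum_\alpha\langle M_\alpha^*[H_{\rm I},M_\alpha]\rangle,\qquad E_B=-\sum_{\alpha,\beta}\langle M_\alpha^*K_{\alpha\beta}^*[H_{\rm I},K_{\alpha\beta}]M_\alpha\rangle .$$

**Theorem 2.** *For $0<x\le\infty$,*

$$\lim_{n\to\infty}\ \frac nJ\,\sup\{E_B:E_A\le xJ/n\}=\Big(\frac1x+6\pi\Big)^{-1}.$$

The upper bound requires a lattice substitute for (4). Energies of deformed fermion chains have been compared with conformal field theory in [21]. Here we need a controlled error, which we obtain from Coulson's integral and the monomer–dimer expansion [22].

**Lemma 3.** *Let $\psi>0$ be smooth, with $\psi-1$ of compact support. Put*

$$f_j=\psi(j)^2,\qquad \varepsilon_j=\max_{k=1,2,3}\ \sup_{[j,j+1]}|\psi^{(k)}/\psi|^{1/k},$$

*and assume that all $\varepsilon_j\le1$. Let $\mathcal E_\Lambda(f)$ be the ground energy of $J\sum f_jh_j$ on the open chain $|m|\le\Lambda$. Then, with an absolute constant in the error term,*

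$$\lim_{\Lambda\to\infty}[\mathcal E_\Lambda(f)-\mathcal E_\Lambda(1)]=-\frac{2J}\pi\sum_j(f_j-1)-\frac J{3\pi}\int\psi'^2dt+O\Big(J\sum_jf_j\varepsilon_j^3\Big).$$

*Proof.* Let $a$ be the antisymmetric tridiagonal matrix with $a_{j,j+1}=f_j$, and let $\pm i\lambda$ denote its eigenvalues. The ground energy is $-J\sum_{\lambda>0}\lambda$. Since $\int_0^\infty\log(1+\lambda^2/\omega^2)\,d\omega=\pi\lambda$,

$$\mathcal E_\Lambda(f)=-\frac J\pi\int_0^\infty\log\mathcal Z\,d\omega,\qquad \mathcal Z=\det(1+a/\omega).\tag{11}$$

The determinant is a sum over sets of disjoint bonds. Bond $j$ has weight $e^{\mu(j)}$, where $\mu(t)=\log(\psi(t)^4/\omega^2)$. It follows that

$$0\le\frac{\partial\log\mathcal Z}{\partial\mu(j)}\le w_j:=\min\big(1,e^{\mu(j)}\big).\tag{12}$$

The successive minors satisfy $\mathcal Z_{j+1}=\mathcal Z_j+e^{\mu(j)}\mathcal Z_{j-1}$. Put $S(y)=\log(1+e^y)$ and write $\mathcal Z_j/\mathcal Z_{j-1}=e^{S(y(j))}$. The recursion becomes

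$$y(j+1)+S(y(j))=\mu(j).$$

We construct an approximate solution $y=y_0+y_1+y_2$. With $q=S'(y_0)\in(0,1)$, define

$$y_0+S(y_0)=\mu,\qquad (1+q)y_1=-y_0',\qquad (1+q)y_2=-y_1'-\tfrac12y_0''-\tfrac12q(1-q)y_1^2 .$$

The inverse of $y\mapsto y+S(y)$ has bounded derivatives of every positive order. Taylor's theorem therefore shows that $\tilde\mu(j):=y(j+1)+S(y(j))$ differs from $\mu(j)$ by $O(\varepsilon_j^3)$, uniformly in $\omega$. By (12), replacing $\mu$ by $\tilde\mu$ changes $\log\mathcal Z$ by $O(\sum w_j\varepsilon_j^3)$.

For the weights $\tilde\mu$, our $y$ solves the recursion exactly. Outside a finite window it equals the constant solution $y_\infty$ of the uniform chain. There the $2\times2$ transfer matrix is a fixed primitive matrix, with Perron vector $(e^{S(y_\infty)},1)$. The product across the window multiplies this vector by $\prod e^{S(y(j))}$. Hence

$$\lim_{\Lambda\to\infty}\log\frac{\mathcal Z}{\mathcal Z_{\rm uniform}}=\sum_j[S(y(j))-S(y_\infty)]+O\Big(\sum_jw_j\varepsilon_j^3\Big).\tag{13}$$

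The limit on the left exists by the same Perron–Frobenius argument.

The first few derivatives of $S$ at $y_0$ are $O(q)$, and $q\le\min(1,e^\mu)$. Thus, at $t=j$,

$$S(y)=S(y_0)+qy_1+\big[qy_2+\tfrac12q(1-q)y_1^2\big]+O(w_j\varepsilon_j^3).$$

The sums of the second and third terms can be replaced by integrals, with the same error as in (13). For the second term we use the trapezoidal estimate with two derivatives, and for the third we use one derivative.

The term $qy_1$ is the derivative of a function of $y_0$, so it integrates to zero. For the bracket, put $p=q/(1+q)$ and integrate by parts. Using $y_0'=\mu'/(1+q)$ and $\mu'=4\psi'/\psi$, its integral is

$$\int\Big[p'\big(y_1+\tfrac12y_0'\big)+\frac{q(1-q)}{2(1+q)}y_1^2\Big]dt=\int\frac{8q^2(1-q)}{(1+q)^5}\,\frac{\psi'^2}{\psi^2}\,dt .$$

It remains to integrate over $\omega$. At fixed $t$ we have $\omega=\psi^2(1-q)/\sqrt q$. With $z=\sqrt q$,

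$$\int_0^\infty S(y_0)\,d\omega=2\psi^2,\qquad \int_0^\infty\frac{q^2(1-q)}{(1+q)^5}\,d\omega=\psi^2\int_0^1\frac{z^2(1-z^2)}{(1+z^2)^4}\,dz=\frac{\psi^2}{24}.$$

Also $\int_0^\infty w_j\,d\omega=2f_j$. The bound (12) allows the limit $\Lambda\to\infty$ to pass through (11) by dominated convergence. This proves the lemma. ∎

**Upper bound in Theorem 2.** Put $N=2n$ and fix $\eta>0$. Choose a smooth $\theta$ that rises from 0 to 1 strictly inside $(0,1)$, with $\int\theta'^2\le1+\eta$. For $N^{-2/3}\le s\le1$, take

$$\psi(t)=s+(1-s)\,\theta(t/N).$$

To the left of Alice's block, modify $\psi$ so that it returns to 1. If this is done slowly enough, its contributions to the integral and to the error in Lemma 3 are arbitrarily small. In the gap, $|\psi^{(k)}|=O(N^{-k})$. Hence $\varepsilon_j=O(N^{-1/3})$ and $f_j\varepsilon_j^3=O(N^{-3}/s)$ there.

For large $n$, we have $f_j=s^2$ on every term that overlaps Alice's block, and $f_j=1$ on every term that overlaps Bob's. Run the protocol on a finite chain. The final mean of $J\sum f_jh_j$ is

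$$\mathcal E_\Lambda(1)+J\sum_j(f_j-1)\langle h_j\rangle+s^2E_A-E_B,$$

and it is at least $\mathcal E_\Lambda(f)$. Letting $\Lambda\to\infty$ and using (10) and Lemma 3, we find

$$E_B\le s^2E_A+\frac{(1+\eta)(1-s)^2J}{6\pi n}+\frac{C_\eta J}{s\,n^2}.\tag{14}$$

The constant $C_\eta$ does not depend on the protocol or on the block sizes.

For finite $x$, take $s=1/(1+6\pi x)$, let $n\to\infty$, and then let $\eta\to0$.

For $x=\infty$, let Alice finish her measurement by resetting her block to its ground-state reduced density matrix. This does not change $E_B$. Only the two bonds at the ends of her block then differ from their ground-state means, so $E_A\le4J$. Taking $s=n^{-2/3}$ in (14) gives $\limsup nE_B/J\le1/(6\pi)$.

**Lower bound in Theorem 2.** We transfer the protocol of Section 4 to the lattice. Let $\chi_\pm$ be two independent chiral Majorana fields, with

$$\langle\chi_\pm(x)\chi_\pm(y)\rangle=\frac1\pi\int_0^\infty e^{\pm ip(y-x)}dp,\qquad i[P,\chi_\pm(v)]=\mp\chi_\pm(v')$$

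for real $v\in C_c^\infty$. The even polynomials in $\chi_+$ generate the strongly additive Virasoro net with $c=1/2$ [15, 23]. Time reversal maps this net to that of $\chi_-$, and it preserves positions and energies.

Run the protocol of Section 4 with $L=1$ on both fields. The energies add. For any $R>0$ and $\eta>0$ we thus have finitely many measurement operators $M_\alpha$ and unitaries $U_\alpha$ with

$$E_A\le\frac1{12\pi R}+\eta,\qquad E_B\ge\frac1{12\pi(1+R)}-\eta.\tag{15}$$

Moreover, $M_\alpha\Omega$ and $U_\alpha M_\alpha\Omega$ lie in $D(P)$.

We next replace these operations by exponentials of polynomials. Give Alice a register with basis $|0\rangle,|\alpha\rangle$, and give Bob a qubit. Define

$$X_A=\sum_\alpha M_\alpha\otimes|\alpha\rangle\langle0|+\text{h.c.},\qquad X_B=\sum_\alpha U_\alpha\otimes|\alpha\rangle\langle\alpha|\otimes|{\uparrow}\rangle\langle{\downarrow}|+\text{h.c.}$$

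Put $\xi_0=\Omega\otimes|0\rangle\otimes|{\downarrow}\rangle$, $\xi_1=X_A\xi_0$ and $\xi_2=X_B\xi_1$. The contraction $X_A$ exchanges $\xi_0$ and $\xi_1$, while $X_B$ exchanges $\xi_1$ and $\xi_2$.

By Kaplansky's theorem, $X_A$ and $X_B$ can be approximated within $\epsilon$ on these vectors by self-adjoint contractions that are even polynomials in the local fields, with matrix coefficients. We keep the approximation of $X_B$ diagonal in the register. Apply Lemma 2 with $H=P$ to the pair $(\xi_0,\xi_1)$, obtaining a unitary $e^{iG_A}$. Then apply it to the pair $(-ie^{iG_A}\xi_0,\xi_2)$, obtaining $e^{iG_B}$.

The energies change by $O(\epsilon)$, and for small $\epsilon$ the supports stay in the proper half-lines. Since $G_B$ is diagonal in the register, we again have a protocol of the form I–III. Its energies are

$$E_A=\langle\xi_0,\Delta(G_A)\xi_0\rangle,\qquad E_B=-\langle e^{iG_A}\xi_0,\Delta(G_B)\,e^{iG_A}\xi_0\rangle,\tag{16}$$

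where

$$\Delta(G)=i\int_0^1e^{-irG}[P,G]\,e^{irG}dr .$$

Each $G$ is a time average of a polynomial. Its Riemann sums converge in norm, and so do their commutators with $P$. By (16), we may therefore assume that $G_A$ and $G_B$ are themselves self-adjoint even polynomials, with (15) holding for $2\eta$ in place of $\eta$.

Now substitute

$$\chi_\pm(v)\ \longmapsto\ \gamma_\pm(v)=N^{-1/2}\sum_j(\pm1)^jv(j/N)\,\gamma_j,\qquad N=2n .$$

Even polynomials become spin operators on finite blocks in Alice's and Bob's regions, so we obtain a lattice protocol. The operators $\gamma_\pm(v)$ are bounded uniformly in $N$. From $i[H_{\rm I},\gamma_j]=2J(\gamma_{j+1}-\gamma_{j-1})$,

$$\Big\|\frac N{4J}\,i[H_{\rm I},\gamma_\pm(v)]\pm\gamma_\pm(v')\Big\|\to0 .$$

The Fourier transforms of the coefficient sequences concentrate at $k=0$ and $k=\pi$. By (10), all two-point functions converge to those of $\chi_\pm$. Wick's theorem extends this convergence to polynomials. The exponential series in (16) converge in norm, uniformly in $N$.

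It follows that the lattice energies, multiplied by $N/(4J)=n/(2J)$, converge to the continuum energies. For finite $x$, take $R$ slightly larger than $1/(6\pi x)$ and let $\eta\to0$ in (15). This gives the lower bound, and the case $x=\infty$ follows by monotonicity. ∎

## 6. Summary and Comment

We have found the optimal input–output relation of vacuum QET for strongly additive chiral conformal field theories, and its asymptotic form for the critical Ising chain. The largest output is $E_0=c/(12\pi L)$, so the bound of [2] cannot be improved. At a required output $E_B<E_0$, the supremum of the efficiency is

$$\frac{E_B}{E_A}=1-\frac{E_B}{E_0}.$$

Distance thus limits how much energy can be teleported, while the efficiency can approach one at any distance. In the Ising chain, the $n^{-9/2}$ yield of single-spin operations is replaced by the optimal $J/(6\pi n)$. At fixed accuracy, our protocols use blocks of length proportional to $n$ and a message whose length does not depend on $n$.

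The hypothesis of strong additivity cannot simply be dropped. For $c>1$, the Virasoro net on the line can be realized inside the $U(1)$ current net, with the same vacuum state and translations [14, 24]. Each of its protocols is then a protocol of a theory with central charge 1. The bound of Section 3 gives $E_B\le1/(12\pi L)$, which is smaller than $c/(12\pi L)$.

Finally, the theorems give suprema over all local operations, which is the usual idealization in QET. We have not modelled an apparatus. Nor have we bounded the region sizes and message length needed for a given accuracy. The optimum for regions of fixed size remains open.

## References

[1] M. Hotta, *Quantum Energy Teleportation: An Introductory Review*, arXiv:1101.3954.

[2] M. Hotta, J. Matsumoto and G. Yusa, Phys. Rev. A **89**, 012311 (2014).

[3] É. É. Flanagan, Phys. Rev. D **56**, 4922 (1997).

[4] G. Verdon-Akzam, E. Martín-Martínez and A. Kempf, Phys. Rev. A **93**, 022308 (2016).

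[5] N. Funai and E. Martín-Martínez, Phys. Rev. D **96**, 025014 (2017).

[6] K. Ikeda, arXiv:2604.09973; T. Haque, arXiv:2609.00928.

[7] T. Haque, arXiv:2601.18718.

[8] L. H. Ford and T. A. Roman, Phys. Rev. D **60**, 104018 (1999); C. J. Fewster and E. Teo, Phys. Rev. D **61**, 084012 (2000).

[9] C. J. Fewster and S. Hollands, Rev. Math. Phys. **17**, 577 (2005).

[10] C. H. Bennett et al., Phys. Rev. Lett. **70**, 1895 (1993).

[11] F. Gabbiani and J. Fröhlich, Commun. Math. Phys. **155**, 569 (1993); K. Fredenhagen and M. Jörß, Commun. Math. Phys. **176**, 541 (1996).

[12] V. Morinelli, Y. Tanimoto and M. Weiner, Commun. Math. Phys. **357**, 379 (2018).

[13] S. Carpi and M. Weiner, Commun. Math. Phys. **258**, 203 (2005).

[14] D. Buchholz and H. Schulz-Mirbach, Rev. Math. Phys. **2**, 105 (1990).

[15] Y. Kawahigashi and R. Longo, Ann. Math. **160**, 493 (2004); F. Xu, arXiv:math/0303266.

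[16] S. J. Summers and R. F. Werner, Commun. Math. Phys. **110**, 247 (1987).

[17] L. van Luijk, A. Stottmeister, R. F. Werner and H. Wilming, arXiv:2401.07299 and arXiv:2409.17739.

[18] A. Connes and E. Størmer, J. Funct. Anal. **28**, 187 (1978).

[19] U. Haagerup, Math. Scand. **37**, 271 (1975).

[20] P. Pfeuty, Ann. Phys. **57**, 79 (1970); H. Araki and T. Matsui, Commun. Math. Phys. **101**, 213 (1985).

[21] B. Mula, S. N. Santalla and J. Rodríguez-Laguna, arXiv:2004.12456; *Curvature-induced Casimir effect in analogue vacua*, arXiv:2612.30734.

[22] C. A. Coulson, Proc. Cambridge Philos. Soc. **36**, 201 (1940); O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[23] J. Böckenhauer, Commun. Math. Phys. **177**, 265 (1996).

[24] P. Camassa, R. Longo, Y. Tanimoto and M. Weiner, arXiv:1109.2064, Section 5.3.
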